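\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Constituents of rank-selected homology]{Irreducible constituents of the rank-selected homology of the partition lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider which irreducible representations $V^\lambda$ of $S_n$ occur in the homology $\beta_S(n)$ of the rank-selected partition lattice $\Pi_n^S$. The answer is governed by the largest gap $g$ of $S\cup\{0,n-1\}$, and there are three cases: (1) $\ell(\lambda)>n-g$, (2) $\ell(\lambda)<n-g$ and (3) $\ell(\lambda)=n-g$. In case (1), $V^\lambda$ never occurs. In case (2), we prove that every nontrivial $V^\lambda$ occurs once $n>10(g+1)^2$, and that a quadratic bound is necessary. Case (3) is NP-hard to decide in general, but we settle it when $S$ has enough gaps smaller than $g$. As a result, for almost all $S$ the constituents of $\beta_S(n)$ are exactly the $V^\lambda$ with at most $n-g$ rows. For arbitrary $S$, we show that every shape containing a square of area $Cg$ occurs, so almost all irreducibles occur whenever $g\le n/1000$. We also locate the threshold at which the trivial representation disappears when $n\ge 20(g+1)^2$, addressing the cases left open by Hanlon and Hersh.
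\end{abstract}

\maketitle

\section{Introduction}

The symmetric group $S_n$ acts on the lattice $\Pi_n$ of set partitions of $[n]=\{1,\dots,n\}$, and hence on the subposet $\Pi_n^S$ of elements with ranks in a given set $S\subseteq[n-2]$. The reduced homology of $\Pi_n^S$ is concentrated in top degree, where it affords a representation $\beta_S(n)$. Stanley [St] introduced these representations and asked for a description of them. Write $b_S^\lambda(n)$ for the multiplicity of the irreducible $V^\lambda$ in $\beta_S(n)$, and $b_S(n)$ for that of the trivial representation. We determine when $b_S^\lambda(n)>0$, for every $\lambda$ and for all but a vanishing fraction of the sets $S$.

When no rank is omitted, $\beta_S(n)$ is the Lie representation twisted by sign [St], and its constituents are given by a theorem of Klyachko [Kl]. For partitions of an even set into an even number of blocks, they can be read from work of Sundaram and Joseph (see [Su2, Section 3]). For general $S$, Sundaram [Su1] gave a plethystic recurrence, but it involves subtraction, and most work on occurrence has concerned the trivial representation. Hanlon [Ha] and Sundaram [Su1] found families with $b_S(n)=0$. Hanlon and Hersh [HH] found more of these and proved Sundaram's conjecture that $b_S(n)>0$ if $1\notin S$. Recently Hersh and Sundaram [HS] found the sharp stable range of $\beta_S(n)$ for fixed $S$, using a new homology basis which is also our starting point.

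\begin{defn}
Let $S=\{r_1<\dots<r_l\}\subseteq[n-2]$, and put $r_0=0$ and $r_{l+1}=n-1$. The {\bf gaps} of $S$ are the numbers $r_h-r_{h-1}$, and $g$ always denotes the largest gap. The {\bf depth} of $\lambda\vdash n$ is $d(\lambda)=n-\ell(\lambda)$, the number of cells outside the first column. Its {\bf codepth} is $d'(\lambda)=n-\lambda_1$.
\end{defn}

Our results are as follows.
\begin{enumerate}
\item If $d(\lambda)<g$, then $b_S^\lambda(n)=0$ (Theorem \ref{vanish}). If $n>10(g+1)^2$, then $b_S^\lambda(n)>0$ for every $\lambda\ne(n)$ with $d(\lambda)>g$. This extends to $d(\lambda)=g$ if the gaps smaller than $g$ add up to at least $10g^2$ (Theorem \ref{main}). Hence for all but a fraction $2^{-\Omega(\sqrt n)}$ of the sets $S$,
\[
b_S^\lambda(n)>0\quad\Longleftrightarrow\quad \ell(\lambda)\le n-g .
\]
\item For every $S$, we have $b_S^\lambda(n)>0$ if $\lambda\neq(n)$ has depth at least an absolute constant times $g\log(2g)$, and also if $\lambda$ contains a square of side $11\lceil\sqrt{2g}\,\rceil$ (Theorems \ref{log} and \ref{square}).
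\item Suppose $i+1$ is the least rank omitted from $S$, and let $g'$ be the largest gap of $S\cup\{i+1\}$. Then $b_S(n)=0$ if $n-2i-2<g'$, while $b_S(n)>0$ if $n-2i-2>g'$ and $n\ge20(g+1)^2$ (Theorem \ref{trivial}).
\end{enumerate}
The orders $g^2$, $g\log g$ and $\sqrt g$ in (1) and (2) are best possible. The extra hypothesis at depth $g$ cannot simply be dropped either: without it, occurrence is NP-hard to decide, even when $n>10(g+1)^2$ (Theorem \ref{border}). We do not obtain a counting rule for the multiplicities.

Our method is to find a product of Lie representations inside $\beta_S(n)$. We color the ranks, grow one tree for each color, and join the trees at their centroids. The resulting cycle remembers the individual trees. The Littlewood--Richardson rule then finishes the argument, as it does in the proof of Klyachko's theorem by Kov\'acs and St\"ohr [KS].

We work over $\mathbb C$ and identify a representation with its Frobenius characteristic, in the notation of [Ma]. We write $F\ge G$ if $F-G$ is Schur positive, and we say that $\lambda$ \emph{occurs} in $F$ if $\langle F,s_\lambda\rangle>0$. If $F(B)$ denotes $F$ transported to a ground set $B$, then a product $F_1\cdots F_t$ is the direct sum of the spaces $F_1(B_1)\otimes\dots\otimes F_t(B_t)$ over ordered set partitions. Let $\alpha_S(n)$ be the permutation representation on chains with rank set $S$. Then $\beta_S(n)$ is its subspace of cycles, and $\beta_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\alpha_T$. Put $\pi_k=\beta_{[k-2]}(k)$, with $\pi_1=h_1$. Thus $\omega\pi_k$ is the character of the degree $k$ part $L_k$ of a free Lie algebra. We use Klyachko's theorem in this form:
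\begin{equation}\label{kly}
\text{for $k\ge7$, $\nu$ occurs in $\pi_k$ if and only if it occurs in $s_{21}h_1^{k-3}$,}
\end{equation}
that is, if and only if $\nu$ is neither a row nor a column.

Section 2 constructs the cycles and proves the main positivity theorem. Section 3 gives the matching vanishing results and treats the trivial representation. Section 4 removes the restriction on the size of the gaps.

\section{Ribbon cycle results}

Call the elements of $[n-1]$ \emph{positions}. Cutting $[n-1]$ after each $u\in S$ divides it into \emph{rows}, whose lengths are the gaps. Cutting instead after each $u\notin S$ divides it into \emph{columns}. Let $C_S$ be the group of permutations of the positions which preserve every column.

Let $\tau=(\tau_1,\dots,\tau_{n-1})$ be an ordered tree on $[n]$, meaning a list of the edges of a spanning tree. It determines a maximal chain $\langle\tau\rangle$ of $\Pi_n$, whose element of rank $u$ has as blocks the components of the first $u$ edges. Write $\tau\sigma=(\tau_{\sigma(1)},\dots,\tau_{\sigma(n-1)})$, and let $\res_S$ restrict a chain to the ranks in $S$.

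\begin{defn}
The {\bf ribbon cycle} of $\tau$ is
\[
z_S(\tau)=\sum_{\sigma\in C_S}\sgn(\sigma)\res_S\langle\tau\sigma\rangle .
\]
We denote the span of all ribbon cycles by $Z_S(n)$.
\end{defn}

This is a cycle, because deleting a rank $u\in S$ makes the terms for $\sigma$ and $\sigma\cdot(u\ u{+}1)$ cancel. The chains in the sum are distinct, because $\sigma\in C_S$ is determined by the sets $\sigma([u])$ with $u\in S$. These are the cycles of Hersh and Sundaram [HS], who show that $Z_S(n)=\beta_S(n)$. We need this equality only for $S=[n-2]$, where it is due to Bj\"orner [Bj].

We begin with shapes having a long first row. For these, a single path is enough.

\begin{thm}\label{longrow}
Let $\mu\vdash m\ge1$ and $|S|\ge9m$. Then $(n-m,\mu)$ occurs in $Z_S(n)$. If $m\ge2$, its multiplicity is at least $2^{m-2}$.
\end{thm}

\begin{proof}
Let $z$ be the ribbon cycle of the path $\tau_u=\{u,u+1\}$. Call a chain with rank set $S$ \emph{nested} if each of its partitions has only one nonsingleton block. Let $I_1\subset\dots\subset I_l$ be these blocks, and say that a point \emph{enters at time $h$} if it lies in $I_h\setminus I_{h-1}$, where $I_0=\emptyset$. In a nested chain appearing in $z$, every $I_h$ is an interval.

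Suppose $m=1$. If $S=[n-2]$, use \eqref{kly}. Otherwise, map each nested chain to the formal sum of the points of $I_1$, and map other chains to zero. In the image of $z$ the point $1$ has coefficient $1$, since $1\in I_1$ determines the chain. The point $n$ has coefficient $0$. Indeed, if $1\notin S$, then $\tau_1$ stays in the first position, and if $1\in S$, then $\tau_{n-1}$ cannot reach it. So the image is not invariant, and $(n-1,1)$ occurs.

Now suppose $m\ge2$. Let $Q=\{r_h+1: h=4,7,\dots,9m-2\}$. This set has $3m-1$ elements, all at least $5$, and any two differ by at least $3$. If $\{1,2\}\subseteq S$, put $p=2$, $v_1=2$ and $v_2=1$. Otherwise put $p=1$ and $v_1=1$. Let $X=Q\cup[p]$. Let $c^*$ be the nested chain with $I_h=[r_h+1]$, except that $I_1=\{2,3\}$ when $p=2$. It appears in $z$ with coefficient $\pm1$, and the points of $X$ enter it at distinct times.

We claim that $c^*$ is the only nested chain in $z$ in which a point of $X$ enters at each time $h\le p$. If $p=2$, the two points lie in the three-element interval $I_2$. They are therefore $1$ and $2$, which forces $I_2=[3]$ and $I_1=\{2,3\}$. If $p=1$, then either $1\notin S$, or else $1\in S$, $2\notin S$ and $I_1\subseteq[3]$. In both cases $1\in I_1$. The claim follows.

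Set aside $m$ points $v'_1,\dots,v'_m$ of $Q$. For each set $J$ of $m-p$ of the other points of $Q$, let $v^J$ be the $m$-tuple consisting of $v_1,\dots,v_p$ followed by the elements of $J$ in increasing order. Let $M$ be the span of the injective $m$-tuples from $[n]$. Define an equivariant map $\phi_J:\alpha_S(n)\to M$ by sending a nested chain to the sum of all tuples whose entry times are those of $v^J$ in $c^*$, and other chains to zero. By the claim, $v^J$ is the only tuple in $\phi_J(z)$ with all its entries in $X$. Put
\[
A_J=\prod_{j=1}^m\bigl(1-(v^J_j\ v'_j)\bigr)\in\mathbb C S_n .
\]
This kills any tuple which misses one of the $m$ pairs $\{v^J_j,v'_j\}$. Hence $\phi_J(A_{J'}z)$ is zero for $J'\ne J$, and it is $\pm A_Jv^J$ for $J'=J$. There are $\binom{2m-1}{m-p}\ge2^{m-2}$ sets $J$. So it suffices to show that $(n-m,\mu)$ occurs in the module generated by $y=A_Jv^J$.

The group $S_m$ acts on $M$ by permuting coordinates, and its $\mu$-isotypic component is a multiple of $s_\mu h_{n-m}$. The $S_m$-translates of $y$ have disjoint supports, so the projection of $y$ to this component is nonzero. This projection generates a quotient of $e_2^mh_{n-2m}$, whose constituents have first row at most $n-m$. The only such constituent of $s_\mu h_{n-m}$ is $(n-m,\mu)$.
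\end{proof}

For the remaining shapes we grow several trees at once. Fix $t\ge2$ with $n\ge t+g$. Let $r$ be the largest element of $S$ with $r\le n-t$, put $q=n-t-r$, and let $a$ be the length of the row beginning at $r+1$. Then
\[
0\le q<a\le g .
\]

\begin{defn}
A {\bf coloring} is a map $[r]\to[t+q]$. The colors $1,\dots,t$ are {\bf major} and the others are {\bf minor}. Let $m_j(u)$ count the positions of color $j$ in $[u]$, and put $k_j=m_j(r)+1$, so that $\sum k_j=n$. Let $k_-=\min(k_1,\dots,k_t)$. The {\bf checkpoints} are $0$, $r$ and the last position of each row in $[r]$ of length at least two. The coloring is
\begin{itemize}
\item {\bf balanced} if $k_j<2k_-$ for major $j$ and $k_j<k_-$ for minor $j$;
\item {\bf proper} if no color is repeated within a row;
\item {\bf separating} if any two distinct major colors $i,j$ have $|m_i(u)-m_j(u)|\ge2$ at some checkpoint $u$.
\end{itemize}
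\end{defn}

Each color inherits a rank set $S^j=\{m_j(u):u\in S\cap[r]\}\cap[k_j-2]$, whose rows correspond to the rows of $S$ containing that color. Number the positions of color $j$ from $1$ to $k_j-1$, and let $C_j$ be the group permuting them within the columns of $S$. Let $P_j$ be the span of the vectors
\begin{equation}\label{zeta}
\zeta_j=\sum_{\sigma\in C_j}\sgn(\sigma)\langle T_j\sigma\rangle,
\end{equation}
where $T_j$ runs over ordered trees on $[k_j]$. Put $\overline P_j=\res_{S^j}P_j$. Since $C_j$ is a subgroup of $C_{S^j}$, we have $\overline P_j\supseteq Z_{S^j}(k_j)$. For a proper coloring $S^j=[k_j-2]$, so that $\overline P_j=P_j\supseteq\pi_{k_j}$.

The next theorem is our main tool. Parts (2) and (3) are for use in Section 4.

\begin{thm}\label{product}
Fix a balanced coloring.
\begin{enumerate}
\item If $t\ge g$ and the coloring is separating, then $\beta_S(n)\ge\overline P_1\cdots\overline P_{t+q}$.
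\item Suppose that only major colors are used, and that $\nu^j$ has multiplicity at least $t$ in $\overline P_j$ for each $j\le t$. Then $\beta_S(n)\ge s_{\nu^1}\cdots s_{\nu^t}h_q$. If $t\ge g$, then $h_q$ may be replaced by $h_1^q$.
\item Suppose that $t\ge g$, and that the coloring is proper and uses only major colors. Let $G\le S_t$ be the group permuting the factors of equal degree in $\pi_{k_1}\cdots\pi_{k_t}$. If for some $\theta\vdash q$ the space $\Hom_{S_n}(V^\lambda,\pi_{k_1}\cdots\pi_{k_t}s_\theta)$ contains every irreducible representation of $G$, then $b_S^\lambda(n)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
First we define a map on chains. Let $U$ be the following ordered tree on $[t+q]$. List the \emph{path edges} $\{t,t-1\},\dots,\{2,1\}$, and insert the \emph{pendant edges} $\{t+j,\min(j,t)\}$, $j\in[q]$, after the first $a-q$ of them. Let $c^+$ be the restriction of $\langle U\rangle$ to the ranks $u-r$ with $u\in S$, $u>r$.

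Let $c=(c_u)_{u\in S}$ be a chain. A \emph{labeling} of $c$ is an ordering $(B_1,\dots,B_{t+q})$ of the blocks of $c_r$ such that
\begin{itemize}
\item $c_u|_{B_j}$ has rank $m_j(u)$ for all $j$ and all $u\in S\cap[r]$, so in particular $|B_j|=k_j$;
\item the part of $c$ above rank $r$ induces $c^+$ on the indices of the blocks.
\end{itemize}
Let $\rho(c)$ be the sum, over all labelings, of the tensor product of the chains induced by $(c_u)_{u\le r}$ on $B_1,\dots,B_{t+q}$. This defines an equivariant map
\[
\rho:\alpha_S(n)\longrightarrow\alpha_{S^1}(k_1)\cdots\alpha_{S^{t+q}}(k_{t+q}).
\]

Next we build cycles. Take any ordered set partition $(B_1,\dots,B_{t+q})$ with $|B_j|=k_j$, and any ordered trees $T_j$ on the $B_j$. Root $T_j$ at a centroid, that is, a vertex whose removal leaves components of size at most $k_j/2$. Put the edges of $T_j$, in order, in the positions of color $j$. Fill the positions above $r$ with a copy of $U$ on the roots. Call the resulting tree $\tau$.

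If $\sigma\in C_S$ does not preserve $[r]$, then $c=\res_S\langle\tau\sigma\rangle$ has no labeling. To see this, note that some edge of some $T_j$ is missing at rank $r$. So $c_r$ has a block which contains no root, and its size is at most $k_j/2<k_-$. Also, the pendant edges lie in the row beginning at $r+1$, but not in its first position, so $\sigma$ cannot move them into $[r]$. The $q$ minor roots therefore lie in $q$ further blocks of size less than $k_-$. A labeling allows only $q$ such blocks.

Thus only those $\sigma$ with $\sigma([r])=[r]$ contribute to $\rho(z_S(\tau))$. Their labelings have the form $(B_{w(1)},\dots,B_{w(t+q)})$, where $k_{w(j)}=k_j$ for all $j$. Whether $w$ gives a labeling depends only on the rearranged word of colors in $[r]$ and on the action of $\sigma$ above $r$. When these are fixed, $\sigma$ ranges over a coset of $\prod_jC_j$, which has a representative keeping the edges of each color in order. Summing over each coset gives
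\begin{equation}\label{key}
\rho(z_S(\tau))=\sum_w y_w\,\res_{S^1}\zeta_{w(1)}\otimes\dots\otimes\res_{S^{t+q}}\zeta_{w(t+q)},
\end{equation}
where $\zeta_j$ is given by \eqref{zeta} and the integers $y_w$ do not depend on the $B_j$ or the $T_j$. By multilinearity, the right side lies in $\rho(\beta_S(n))$ for all $\zeta_j\in P_j(B_j)$.

Consider a contributing pair $(\sigma,w)$ in which $w$ fixes the major colors. In each partition of $c^+$, every minor index is joined to a major one. So at each selected rank above $r$, all the pendant edges of $\tau\sigma$ are present, and the partition induced on the major indices determines which path edges are present. Hence $\sigma$ is the identity above $r$, and $w$ stabilizes $c^+$. If $t\ge g$, then $q\le t-(a-q)$, so the first $a$ edges of $U$ leave the minor indices in distinct blocks. This forces $w=1$. Whenever $w$ fixes all the colors used, the rearranged word has the original color counts in $[u]$ for $u\in S$ by the labeling condition, and for $u\notin S$ because $\sigma([u])=[u]$. It is then the original word. We have shown:
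\begin{enumerate}
\item[($*$)] $y_1=1$. If $w\ne1$ fixes the major colors, then $y_w=0$ when $t\ge g$, and $y_w\in\{0,1\}$ when no minor color is used.
\end{enumerate}

(1) At a checkpoint $u$, a contributing $\sigma$ preserves $[u]$ or $[u-1]$, so it changes each color count by at most one. Thus $y_w\ne0$ implies $|m_{w(j)}(u)-m_j(u)|\le1$ at every checkpoint. For a separating coloring, $w$ must then fix the major colors. By ($*$), only $w=1$ survives in \eqref{key}, and (1) follows.

(2) For $j=1,\dots,t$ in turn, we choose an equivariant map $f_j:\alpha_{S^j}(k_j)\to V^{\nu^j}$ and an irreducible submodule $W_j\subseteq P_j$. We require $f_j\res_{S^j}$ to be nonzero on $W_j$, and zero on each $W_i$ with $i<j$ and $k_i=k_j$. This is possible because there are $t$ maps which are linearly independent on $\overline P_j$, and each $W_i$ imposes at most one linear condition. Now take $\zeta_j\in W_j(B_j)$ and apply $f_1\otimes\dots\otimes f_t$ to \eqref{key}. If $w$ moves a major color, then $w(j)<j$ for some $j\le t$, and its term vanishes. By ($*$), what remains spans $s_{\nu^1}\cdots s_{\nu^t}h_1^q$ if $t\ge g$. For any $t$, it spans $s_{\nu^1}\cdots s_{\nu^t}h_q$ once we forget the order of the $q$ singletons.

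(3) The group $G\times S_q$ permutes the factors of $N=\pi_{k_1}\cdots\pi_{k_t}h_1^q$, commuting with $S_n$. By \eqref{key}, $\rho(\beta_S(n))$ contains the image of $N$ under $y=\sum y_ww$. By ($*$), the image of $y$ in $\mathbb CG\otimes\operatorname{End}(V^\theta)$ is nonzero. So $y$ acts nontrivially on $\psi\otimes V^\theta$ for some irreducible representation $\psi$ of $G$. By hypothesis $N$ contains $V^\lambda\otimes\psi\otimes V^\theta$, so $\lambda$ occurs in the image.
\end{proof}

To apply part (1), we need separating colorings. We say that a set of positions is colored \emph{cyclically} if the available colors are used in rotation from left to right, starting with the smallest.

\begin{lem}\label{color}
Let $u_0$ be a checkpoint. Suppose that the rows in $(u_0,r]$ have length at most $t$, and that those of length less than $t$ contain at least $7t^2$ positions. Then $(u_0,r]$ has a proper coloring by major colors, using color $j$ exactly $n_j$ times, such that $\min n_j\ge6$, $\max n_j<2\min n_j$, and every extension to $[r]$ is separating.
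\end{lem}

\begin{proof}
Two colors are separated as soon as their numbers of uses between some two checkpoints differ by at least $3$.

Suppose there are at least $3\binom t2$ rows of length one. Give $3(t-j)$ of them the color $j$, for each $j$, and color all other positions cyclically. The cyclic counts are weakly decreasing in $j$, and each is $x$ or $x+1$ for some $x\ge5t$. So the $n_j$ differ pairwise by at least $3$ and lie between $x$ and $x+3t$.

Otherwise, the rows with lengths in $[2,t-1]$ contain at least $5t^2$ positions. From these rows, form $t$ successive groups, each with between $4(t-1)$ and $5(t-1)$ positions. Color group $j$ cyclically with the colors other than $j$, so that each is used four or five times. Color all remaining positions cyclically with all $t$ colors. Between the end of group $j-1$ (or $u_0$, if $j=1$) and the end of group $j$, every other color is used at least three more times than $j$. The $n_j$ lie between $4(t-1)+x$ and $5(t-1)+x+1$ for some $x\ge0$, and here $t\ge3$.

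In both cases the coloring is proper and the $n_j$ satisfy the stated bounds.
\end{proof}

\begin{lem}\label{LR}
If $t\ge0$, $\lambda\vdash n\ge7t$ and $d(\lambda),d'(\lambda)\ge t$, then $\lambda$ occurs in $s_{21}^th_1^{n-3t}$.
\end{lem}

\begin{proof}
The case $t=0$ is clear. For $t\ge1$, it suffices by induction to find $\nu$ with depth and codepth at least $t-1$ such that $\lambda$ occurs in $s_\nu s_{21}$. Since $d(\lambda)+d'(\lambda)\ge n-1$, we may assume after conjugating that $d'(\lambda)\ge t+2$. If also $d(\lambda)\ge t+2$, take any constituent $\nu$ of $s_{\lambda/21}$. Otherwise the first column of $\lambda$ is longer than the second by at least $n-2d(\lambda)\ge3$. Obtain $\nu$ by removing two cells from the first column and one from the last. Then $d(\nu)=d(\lambda)-1$ and $s_{\lambda/\nu}=e_2h_1\ge s_{21}$.
\end{proof}

\begin{thm}\label{main}
Let $t\ge g$, and suppose that the gaps of $S$ smaller than $t$ add up to at least $10t^2$. Then $b_S^\lambda(n)>0$ for every $\lambda\ne(n)$ with $d(\lambda)\ge t$. In particular, if $n>10(g+1)^2$, then $b_S^\lambda(n)>0$ whenever $1<\ell(\lambda)<n-g$.
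\end{thm}

\begin{proof}
The hypothesis implies $t\ge2$ and $|S|\ge10t-1$. So Theorem \ref{longrow} handles the case $d'(\lambda)<t$.

Fewer than $2t$ positions lie above $r$, so Lemma \ref{color} applies with $u_0=0$. The coloring it gives is proper, balanced and separating, with $k_j\ge7$ for $j\le t$. By Theorem \ref{product}(1),
\[
\beta_S(n)\ge\pi_{k_1}\cdots\pi_{k_t}h_1^q .
\]
By \eqref{kly}, the right side has the same constituents as $s_{21}^th_1^{n-3t}$. Lemma \ref{LR} now handles the case $d'(\lambda)\ge t$. For the last statement, take $t=g+1$.
\end{proof}

\section{Conditions under which $b_S^\lambda(n)=0$}

We now show that the bound on depth in Theorem \ref{main} is the right one. Afterwards we examine depth exactly $g$, the need for $n$ to be quadratic in $g$, and the trivial representation.

\begin{thm}\label{vanish}
If $d(\lambda)<g$, then $\lambda$ does not occur in $\alpha_S(n)$. Hence $b_S^\lambda(n)=0$.
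\end{thm}

\begin{proof}
Put $E_x[F]=\sum_{k\ge1}x^{k-1}h_k[F]$, where brackets denote plethysm. A chain is built by partitioning $[n]$, then partitioning the set of blocks, and so on. Hence, as in [Su1], $\alpha_S(n)[Y]$ is the coefficient of $\prod_hx_h^{r_h-r_{h-1}}$ in
\[
E_{x_{l+1}}[\cdots E_{x_2}[E_{x_1}[Y]]\cdots].
\]
Substitute $Y=W-z$, where $W$ is an alphabet and $z$ is a single variable. Since $E_x[F-z]=(1-xz)E_x[F]-z$, the result is $G_{l+1}-z$, where
\begin{equation}\label{G}
G_0=W,\qquad G_h=(1-x_hz)\sum_{k\ge1}x_h^{k-1}h_k[G_{h-1}].
\end{equation}
By induction, in every term of $G_h$ the degree in $W$ is positive and is at least the degree in each $x_i$. So every term of $\alpha_S(n)[W-z]$ has degree at least $g$ in $W$.

The part of $s_\lambda[W-z]$ of lowest degree in $W$ is $(-z)^{\ell(\lambda)}s_{\bar\lambda}[W]$, where $\bar\lambda\vdash d(\lambda)$ is $\lambda$ without its first column. These are linearly independent for distinct $\lambda$, which proves the theorem.
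\end{proof}

\begin{cor}\label{almostall}
For all but a fraction $2^{-\Omega(\sqrt n)}$ of the subsets $S\subseteq[n-2]$, the constituents of $\beta_S(n)$ are exactly the $V^\lambda$ with $\ell(\lambda)\le n-g$.
\end{cor}

\begin{proof}
Choose $S$ uniformly at random. Except with probability $2^{-\Omega(\sqrt n)}$, we have $2\le g\le\sqrt n/10$, some rank below $n/20$ is omitted, and $S$ contains at least $n/10$ of the disjoint pairs $\{2u-1,2u\}$. Each such pair is a gap equal to $1$. So Theorem \ref{main} applies with $t=g$, and together with Theorem \ref{vanish} it settles every $\lambda\ne(n)$. The trivial representation occurs by Theorem \ref{trivial}(3) below.
\end{proof}

When nearly all the gaps equal $g$, the shapes of depth $g$ behave quite differently. Let $H=\sum_{k\ge0}h_k$.

\begin{thm}\label{border}
Suppose the gaps of $S$ are, in order, $p$ copies of $g$ followed by one gap $a\le g$, where $p\ge3$ is odd. If $d(\lambda)=g$, then
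\[
b_S^\lambda(n)=\langle e_{a+1}[H],s_{\bar\lambda}\rangle .
\]
Consequently it is NP-hard to decide whether $b_S^\lambda(n)>0$, even for unary inputs with $n>10(g+1)^2$.
\end{thm}

\begin{proof}
Every proper subset of $S$ has a gap larger than $g$. By Theorem \ref{vanish}, $b_S^\lambda(n)$ is therefore the multiplicity of $\lambda$ in $\alpha_S(n)$, and it can be read from the part of $\alpha_S(n)[W-z]$ of degree $g$ in $W$.

Call a term of $G_h$ \emph{extreme} if its degree in each of $x_1,\dots,x_h$ equals its degree in $W$. In \eqref{G}, such terms arise only by applying $-zx_h^kh_k$ to the extreme part of $G_{h-1}$ of degree one in $W$. So, after setting the $x_i$ equal to $1$, the extreme part of $G_h$ is $-z\sum_{k\ge1}h_k[(-z)^{h-1}W]$. Since $p$ is odd, the part of $\alpha_S(n)[W-z]$ that we want is the part of degree $g$ in $W$ of
\[
h_{a+1}\bigl[-zH[z^{p-1}W]\bigr]=(-z)^{a+1}e_{a+1}\bigl[H[z^{p-1}W]\bigr].
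\]
The formula follows, because $\ell(\lambda)=g(p-1)+a+1$.

Given $\nu\vdash3j$, put $N=3j$, $a+1=\binom{N+2}2+j$ and $g=N(N+2)+3j$. In $N$ variables, the lowest part of $e_{a+1}[H]$ uses all monomials of degree at most two and $j$ cubic ones. It has degree $g$ and equals $e_N^{N+2}e_j[h_3]$. Taking $\bar\lambda=\nu+((N+2)^N)$ and $p=40g+1$ gives $b_S^\lambda(n)=\langle e_j[h_3],s_\nu\rangle$. Fischer and Ikenmeyer [FI] proved that positivity of this coefficient is NP-hard to decide, for unary input.
\end{proof}

For initial segments of ranks, shapes of depth greater than $g$ can be missing.

\begin{thm}\label{sharp}
Let $S=[n-g-1]$, and let $\lambda$ have at most two columns. Then $b_S^\lambda(n)=0$ in each of these cases:
\begin{enumerate}
\item $d(\lambda)=g+1$ and $n<\binom g2$;
\item $n<\frac12(g+1)(\log_2(g+1)-2)$.
\end{enumerate}
\end{thm}

\begin{proof}
By [Su1, Section 1], $\beta_S(n)$ is a summand of the Whitney homology of $\Pi_n$ in rank $n-g-1$, whose twist by sign is the degree $n$ part of $\Lambda^{g+1}(\bigoplus_kL_k)$. So if $\lambda$ occurs, there are $g+1$ distinct Lyndon words in two letters $x,y$, of total length $n$, with $d(\lambda)$ letters $y$ in all. Only one Lyndon word has no $y$, and only one of each length has a single $y$. In case (1), at least $g-1$ of the words have a single $y$, which gives $n\ge\binom g2$. For case (2), note that fewer than half of the words can have length at most $\log_2(g+1)-2$.
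\end{proof}

We turn to the trivial representation. Following [HH], write a rank set other than $[n-2]$ as $S=[i]\cup\{j_1<\dots<j_l\}$, with $i,l\ge0$ and $j_1>i+1$. Hanlon and Hersh proved that $b_S(n)>0$ if $i\le l$ [HH, Theorems 2.1 and 2.2]. For larger $i$ they gave a necessary condition and a sufficient condition, each asking for a chain of a special type, and these do not meet. Put
\[
n'=n-i-1,\qquad S'=\{j_1-i-1,\dots,j_l-i-1\}\subseteq[n'-2],\qquad f=n-2i-2 .
\]
Let $g'$ be the largest gap of $S'$, which is also the largest gap of $S\cup\{i+1\}$.

\begin{thm}\label{trivial}
With this notation:
\begin{enumerate}
\item if $f<g'$, then $b_S(n)=0$;
\item if $f=g'$, then $b_S(n)=b_{S'}^{(g'+1,1^i)}(n')$;
\item if $f>g'$ and $n\ge20(g+1)^2$, then $b_S(n)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
For an $S_{n-u}$-module $F$, let $\Psi_u(F)=\bigoplus_x\widetilde H(\hat0,x)\otimes F(x)$. Here $x$ runs over the elements of $\Pi_n$ of rank $u$, regarded as sets of blocks. The permutations which preserve each block of $x$ act trivially on $F(x)$, and $\pi_k$ has no invariants for $k\ge3$ [St]. So only $x$ of type $2^u1^{n-2u}$ can contribute invariants. For such $x$, the stabilizer acts on $\widetilde H(\hat0,x)$ by the sign of its permutation of the $u$ pairs. Therefore
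\begin{equation}\label{psi}
\langle\Psi_u(F),h_n\rangle=\langle F,e_uh_{n-2u}\rangle ,
\end{equation}
where $h_k=0$ for $k<0$. Splitting chains at rank $i+1$ shows that
\[
\beta_S+\beta_{S\cup\{i+1\}}=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\alpha_{T\cup\{i+1\}}=\Psi_{i+1}(\beta_{S'}(n')).
\]
Hence $b_S(n)+b_{S\cup\{i+1\}}(n)=\langle\beta_{S'}(n'),e_{i+1}h_f\rangle$. The constituents of $e_{i+1}h_f$ have depth at most $f$, so Theorem \ref{vanish} gives (1).

If $f=g'$, only the constituent $(f+1,1^i)$ contributes. Also $b_{S\cup\{i+1\}}(n)=0$. Indeed, either $S\cup\{i+1\}=[n-2]$, or (1) applies to this set, since adding the rank $i+1$ lowers $f$ by at least $2$ and $g'$ by at most $1$. This proves (2).

For (3), take $t=g'+1$, so that $g\le t\le g+1$ and $f\ge t$. If $i+1<t$, then $l+1\ge(n'-1)/g'>t$, so $i\le l$ and the result of [HH] applies. Assume then that $i+1\ge t$.

The first column is $[i+1]$. The row beginning at $i+1$ has some length $a_0\in[2,t]$, and we color it $1,\dots,a_0$ in order. All later rows are shorter than $t$, and $r-i-a_0\ge n/2-3t\ge7t^2$. So we may color $(i+a_0,r]$ by Lemma \ref{color}. Let $N_j-1$ be the number of positions of color $j$ in $(i+1,r]$. Then $N_j\in\{n_j+1,n_j+2\}$, so $N_j\ge7$ and $\max N_j<2\min N_j$. Moreover
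\[
q+\sum_{j\le t}(N_j-1)=n'-t\ge i+1 .
\]
To color the first column, use the major colors in rotation, dropping color $j$ once it has been used $N_j-1$ times there. If they run out, use minor colors once each. Arrange these colors so that position $i+1$ keeps color $1$. If the major color $j$ is used $i_j$ times in the first column, then $1\le i_j\le N_j-1$ and $\max i_j\le2\min i_j$. Since $k_j=N_j+i_j$ for major $j$ and $k_j\le2$ for minor $j$, the coloring is balanced. It is also proper and separating.

By Theorem \ref{product}(1), it remains to find an invariant in each $P_j$. This is clear for minor $j$. For major $j$, the group $C_j$ preserves $[i_j]$. Antisymmetrizing over the whole stabilizer of $[i_j]$ and using [Bj], we get $P_j\supseteq\Psi_{i_j}(\pi_{N_j})$. By \eqref{psi}, the invariants of this submodule have dimension $\langle\pi_{N_j},e_{i_j}h_{N_j-i_j}\rangle$. This is positive by \eqref{kly}, because one of the two hooks in $e_{i_j}h_{N_j-i_j}$ is neither a row nor a column.
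\end{proof}

The shape in part (2) has depth exactly $g'$. For $i\ge1$, Theorem \ref{main} shows that it occurs if the gaps of $S'$ smaller than $g'$ add up to at least $10g'^2$.

\section{Large gaps and arbitrary rank sets}

When $g$ is much larger than $\sqrt n$, there may be no separating coloring. We then tell the trees apart by the representations they carry. The first result uses a theorem of Swanson [Sw]: if $\nu\vdash k\ge2$ and $\dim V^\nu\ge k^5$, then the multiplicity of $\nu$ in $\pi_k$ is at least $(\dim V^\nu)/2k$.

\begin{thm}\label{log}
Let $S$ be arbitrary, and put $D=\lceil5\log_2(41g)\rceil$. Then $b_S^\lambda(n)>0$ for every $\lambda\ne(n)$ with $d(\lambda)\ge200gD$.
\end{thm}

\begin{proof}
We have $n>200gD$, and by Theorem \ref{main} we may assume $n\le40g^2$. Write $\lambda=(n-m,\mu)$. If $m<2D$, then Theorem \ref{longrow} applies, since $|S|\ge200D-1$.

Suppose $2D\le m<gD$. Take $t=\lfloor m/D\rfloor$, so that $2\le t\le g$, and color $[r]$ cyclically with the major colors. Each color is used at least $n/4t$ times in all and at most $2g/t$ times in any row. So $|S^j|+1\ge n/8g\ge25D$. Choose partitions $\mu^1,\dots,\mu^t$, with sizes between $D$ and $2D$, such that $\mu$ occurs in $\prod s_{\mu^j}$. By Theorem \ref{longrow}, the shape $\nu^j=(k_j-|\mu^j|,\mu^j)$ has multiplicity at least $2^{D-2}\ge t$ in $\overline P_j$. Theorem \ref{product}(2) gives $\beta_S(n)\ge h_q\prod s_{\nu^j}$. The longest possible first row in this product is $n-m$. Extracting the top power of one variable shows that the multiplicity of $(n-m,\mu)$ in it is that of $\mu$ in $\prod s_{\mu^j}$, which is positive.

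Finally, suppose $m\ge gD$. Take $t=g$ and again color cyclically. This coloring is proper, and $3D\le k_j\le41g$ for $j\le t$. By Lemma \ref{LR}, $\lambda$ occurs in $s_{21}^{gD}h_1^{n-3gD}$. So it occurs in $h_1^q\prod s_{\nu^j}$ for some constituents $\nu^j$ of $s_{21}^Dh_1^{k_j-3D}$. Restriction to $S_3^D$ shows that $\dim V^{\nu^j}\ge2^D\ge(41g)^5$. By Swanson's theorem, $\nu^j$ has multiplicity at least $g$ in $\pi_{k_j}$. Theorem \ref{product}(2) completes the proof.
\end{proof}

The logarithm is needed, as one sees from Theorem \ref{sharp}(2) by taking two columns of nearly equal length. For shapes which are wide as well as tall, however, we can remove it. This lets us reach gaps proportional to $n$.

\begin{lem}\label{free}
For $k\ge100$ there is a representation $U_k$ such that $\pi_k\ge s_{21}^3U_k$ and every constituent of $s_{21}^2h_1^{k-15}$ occurs in $U_k$.
\end{lem}

\begin{proof}
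If $3\nmid k$, put $U_k=\pi_{k-9}$ and $X=L_3\oplus L_{k-9}$. Otherwise write $k-9=a+b$ with $a<b<2a$, $a\equiv1$ and $b\equiv2\pmod3$, and put $U_k=\pi_a\pi_b$ and $X=L_3\oplus L_a\oplus L_b$. The statement about constituents follows from \eqref{kly}.

In either case, no bracket of two or more homogeneous elements of $X$ has the degree of a summand of $X$. By the Shirshov--Witt theorem [Re, Chapter 2], $X$ therefore generates its Lie subalgebra freely. The left-normed brackets which begin with the summand of largest degree then embed $L_{k-9}\otimes L_3^{\otimes3}$, respectively $L_b\otimes L_a\otimes L_3^{\otimes3}$, into $L_k$. Now apply $\omega$, noting that $\pi_3=s_{21}$.
\end{proof}

We will also use a theorem of Harman and Ryba [HR]: if $\delta=(p,p-1,\dots,1)\vdash t$, then the tensor cube of $V^\delta$ contains every irreducible representation of $S_t$.

\begin{thm}\label{square}
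Let $S$ be arbitrary. If the diagram of $\lambda$ contains a square of side $11\lceil\sqrt{2g}\,\rceil$, then $b_S^\lambda(n)>0$.
\end{thm}

\begin{proof}
Let $p=\lceil\sqrt{2g}\,\rceil$ and $t=\binom{p+1}2\ge g$. Let $\delta\vdash t$ be the staircase, and put $\kappa=\delta+(\delta\cup\delta)\vdash3t$. We pass by Schur--Weyl duality to representations of $GL(E)$, where $\dim E\ge n$. Let $A$ be the irreducible of highest weight $(2,1)$.

We claim that the multiplicity space of $\kappa$ in $A^{\otimes t}$ contains $V^\delta$. This follows by the standard device of multiplying highest weight vectors. The sum of all irreducible polynomial representations of $GL(E)$ is an integral domain under Cartan multiplication, and so is its $t$-th tensor power. In $E^{\otimes t}$, the highest weight vectors of weight $\delta$ form a copy of $V^\delta$. In $(\Lambda^2E)^{\otimes t}$ there is an $S_t$-invariant highest weight vector of weight $\delta\cup\delta$, since every partition of $2t$ with even columns occurs in $h_t[e_2]$ [Ma]. Multiplying by this vector proves the claim.

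Color $[r]$ cyclically with the major colors. The coloring is proper and balanced, and $k_j\ge100$ for $j\le t$ because $n\ge121p^2>160t$. Choose $\theta\subseteq\delta$ of size $q$. The partition $\theta+5\kappa$ occurs in $s_\theta s_\kappa^5$. It has $2p$ rows and at most $11p$ columns, so it is contained in $\lambda$. Hence $\lambda$ occurs in $s_\theta s_\kappa^3s_\eta$ for some constituent $\eta$ of $s_\kappa^2h_1^{n-q-15t}$. Since $s_\kappa\le s_{21}^t$, Lemma \ref{free} shows that $\eta$ occurs in $U_{k_1}\cdots U_{k_t}$. Let $\chi\ne0$ be its multiplicity space there, as a representation of the group $G$ of Theorem \ref{product}(3).

Lemma \ref{free} also gives a $GL(E)\times G$-equivariant inclusion
\[
(A^{\otimes t})^{\otimes3}\otimes\bigotimes_{j\le t}U_{k_j}\ \subseteq\ \bigotimes_{j\le t}\pi_{k_j}.
\]
So the multiplicity space of $\lambda$ in $\pi_{k_1}\cdots\pi_{k_t}s_\theta$ contains $(V^\delta)^{\otimes3}\otimes\chi$. By [HR], $(V^\delta)^{\otimes3}$ contains every irreducible representation of $G$, and this remains true after tensoring with $\chi$. Now apply Theorem \ref{product}(3).
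\end{proof}

The order $\sqrt g$ is best possible for every $S$. Indeed, a square of side $\lfloor\sqrt g\rfloor$ with all other cells placed in the first column has depth less than $g$.

\begin{cor}
As $n\to\infty$, almost every $\lambda\vdash n$ satisfies $b_S^\lambda(n)>0$ simultaneously for all $S$ with $g\le n/1000$. This holds for both the uniform measure and the Plancherel measure.
\end{cor}

\begin{proof}
By the limit shape theorems [Ve, VK], the side of the largest square in a random $\lambda$ is asymptotic in probability to $(\sqrt6\log2/\pi)\sqrt n$ for the uniform measure, and to $(2/\pi)\sqrt n$ for the Plancherel measure. Both constants exceed $1/2>11\sqrt{2/1000}$.
\end{proof}

\end{document}
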